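# Sharp decay of the heat flow in arbitrary curved wedges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčiřík found that the Dirichlet heat semigroup of a planar wedge of opening 2πa has decay rate 1/2 + 1/(4a) if the wedge is curved only in a bounded region. We determine the decay rate for every continuous profile. We obtain exact asymptotics whenever the rescaled wedge converges, modulo rotations, to a straight or logarithmic-spiral wedge. We also give an explicit necessary and sufficient condition for the semigroup to decay like that of the straight wedge.

## 1. Introduction

Let $0<a\le1$, let $\theta:(0,\infty)\to\mathbb R$ be continuous, and put
$$\Omega=\{re^{i(\varphi+\theta(r))}:\ r>0,\ 0<\varphi<2\pi a\}.$$
We write
$$L=2\pi a,\qquad \nu=\frac\pi L=\frac1{2a},\qquad \gamma_0=\frac{1+\nu}2=\frac12+\frac1{4a},\qquad \Theta(x)=\theta(e^x).$$
Functions on $\Omega$ are extended by zero, and $\|f\|_\pm^2=\int|f|^2e^{\pm|z|^2/4}$. For the Dirichlet heat semigroup of $\Omega$ set
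$$N(t)=\sup_{\|f\|_+\le1}\|e^{t\Delta}f\|_2,\qquad 
\Gamma=\sup\Big\{\gamma:\ \sup_{t\ge0}(1+t)^\gamma N(t)<\infty\Big\}.$$

### Previous results

The main theorem of Krejčiřík [11] states that $\Gamma=\gamma_0$ if $\theta\in C^1$, $r\theta'$ is bounded and $\theta'$ has compact support. That paper raises three questions:

- Does the result persist when $\theta'$ decays fast enough?
- Can slowly decaying $\theta'$ give superpolynomial decay?
- Does the bound hold at the endpoint $\gamma=\gamma_0$?

Exact heat kernel asymptotics are known for cones (Bañuelos–Smits [2]) and for domains that are exactly conical outside a bounded set (Collet, Duarte, Martínez, Prat-Waldron and San Martín [5]). Gyrya and Saloff-Coste [8] give two-sided bounds in inner uniform domains in terms of the harmonic profile. DeBlassie and Smits [6] study exit-time tails in a related class of twisted domains.

The critical moment of the exit time from a fixed point is half the Hardy number (Burkholder [4]). Hansen [9] computed this number for spiral-like domains. Karafyllia [10] expressed it through hyperbolic distance and recently bounded it by means of blow-down limits. The Hardy number does not detect corrections to a power law, and Example 3 below shows that it does not determine $\Gamma$ either.

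### Results

Let $S=\{x+iy:\Theta(x)<y<\Theta(x)+L\}$, so that $\exp$ maps $S$ conformally onto $\Omega$. Let $S(x_1,x_2)$ be the part of $S$ with $x_1<x<x_2$, and let $I_x$ be the closed vertical section over $x$.

The map $\zeta\mapsto e^{\zeta/2}$ sends $S$ onto a Jordan domain of the sphere. By Carathéodory's theorem there is a homeomorphism
$$F=\xi+i\eta:\overline S\to\{0\le\eta\le\pi\},$$
conformal in $S$, with $\eta=0$ on the lower side, $\eta=\pi$ on the upper side, and $\xi\to\pm\infty$ as $x\to\pm\infty$. It is unique up to a real constant. We fix this constant so that $F(S(-\infty,0))\cap\{\xi>0\}$ and $F(S(0,\infty))\cap\{\xi<0\}$ have equal areas.

The function $h(e^\zeta)=\operatorname{Im}e^{F(\zeta)}$ is positive and harmonic in $\Omega$ and vanishes continuously on $\partial\Omega$. Define the *defect* $D$ and its modification $D_*$ by
$$D(x)=\frac1\pi\int_0^x\!\!\int_{I_s}|F'-\nu|^2\,dy\,ds,\qquad 
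D_*(X)=\min_{0\le x\le X}\Big\{\frac{e^{2x}}8+D(X)-D(x)\Big\}.$$

**Theorem 1 (the rate).** For every continuous $\theta$ we have $N(t)\le C(a)(1+t)^{-\gamma_0}$, and
$$\Gamma=\frac12+\frac1{4a}+\frac12\liminf_{X\to\infty}\frac{D_*(X)}X .$$
If $\theta\in C^1$ and $\theta'(r)\to0$ as $r\to\infty$, then $D_*$ may be replaced by $D$.

For $\beta\in\mathbb R$, say that $(R_\beta)$ holds if $\Theta(x+s)-\Theta(x)\to\beta s$ as $x\to\infty$, locally uniformly in $s$. This is the case if $r\theta'(r)\to\beta$.

**Theorem 2 (sharp order and exact asymptotics).**

(a) If $\sup_{x\ge0}(D(x+1)-D(x))<\infty$, then $N(t)\asymp t^{-\gamma_0}e^{-D(\log\sqrt t)}$ for $t\ge1$.

(b) If $(R_\beta)$ holds, then $D(x)/x\to\nu\beta^2$ and
$$N(t)\sim\kappa\,\|h\|_-\;t^{-\gamma_0}e^{-D(\log\sqrt t)}\qquad(t\to\infty),$$
where $\kappa=\kappa(a,\beta)>0$. For $\beta=0$ we have $\kappa=(2^{3\nu+1}L\,\nu!)^{-1/2}$, where $\nu!=\int_0^\infty u^\nu e^{-u}du$.

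The proof of (b) also gives the limiting shape of every solution.

For the next statement, define on $[0,\infty)$ the Lipschitz envelopes
$$\Theta^+(x)=\sup_{x'\ge0}\{\Theta(x')-|x-x'|\},\qquad \Theta^-(x)=\inf_{x'\ge0}\{\Theta(x')+|x-x'|\},$$
and the local $H^{1/2}$ seminorm
$$[\psi]_X^2=\int_0^X\!\!\int_0^1\frac{|\psi(x+s)-\psi(x)|^2}{s^2}\,ds\,dx .$$

**Theorem 3 (the optimal replacement for compact support).** For every continuous $\theta$, the limit $\lim_{t\to\infty}t^{\gamma_0}N(t)$ exists and is finite. The following are equivalent:

(i) the limit is positive;

(ii) $D(\infty)<\infty$;

(iii) $\Theta^\pm$ are finite, $\int_0^\infty(\Theta^+-\Theta^-)\,dx<\infty$, and $[\Theta^-]_\infty<\infty$.

Moreover, if $\Theta$ is Lipschitz on $[0,\infty)$, then $1+D(X)\asymp1+[\Theta]_X^2$ for $X\ge0$.

**Corollary 4.** Let $\theta\in C^1((0,\infty))$.

(a) If $r\theta'(r)\to\beta\in[-\infty,\infty]$, then $\Gamma=\dfrac12+\dfrac{1+\beta^2}{4a}$.

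(b) Suppose also that $\beta$ is finite, and that near infinity $\Theta$ is $C^2$ with $\Theta''\in L^2$. Then, for some $c>0$,
$$N(t)\sim c\,t^{-\gamma_0}\exp\Big(-\frac1{2a}\int_1^{\sqrt t}r\,\theta'(r)^2\,dr\Big).$$

(c) If $r\theta'$ is bounded at infinity, then $\Gamma=\gamma_0$ if and only if $\liminf_{X\to\infty}[\Theta]_X^2/X=0$.

All three questions of [11] therefore have positive answers. The new results on the heat flow are Theorems 1, 2(b) and 3 and their consequences. For inner uniform wedges, Theorem 2(a) is essentially contained in [8].

Our proofs do not use [11]. The length–area estimates go back to Ahlfors [1] and Warschawski [15], and the self-similar variables to Escobedo and Kavian [7]. The purely conformal equivalence (ii)⇔(iii) is closely related to work on angular derivatives and strip distortion [3, 12, 13]. We borrow the idea of Lipschitz approximation from that literature and give a full proof.

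## 2. The conformal map

Let $\underline\xi(x)$ and $\overline\xi(x)$ be the minimum and maximum of $\xi$ on $I_x$. The arc $F(I_x)$ separates the two ends of the standard strip. Hence $F(S(-\infty,x))$ contains $\{\xi<\underline\xi(x)\}$ and is contained in $\{\xi\le\overline\xi(x)\}$. In particular, $\underline\xi$ and $\overline\xi$ are nondecreasing. Put
$$A(x)=c+\pi^{-1}\,\mathrm{area}\big(F(S(-\infty,x))\cap\{\xi>c\}\big),$$
which is independent of $c\le\underline\xi(x)$. Then $A(0)=0$ and $\underline\xi\le A\le\overline\xi$. Comparing with half-strips with a slanted end gives in the same way, for any real $\beta$,
$$\min_{I_x}\chi\le A(x)\le\max_{I_x}\chi,\qquad \chi=\xi-\beta(\eta-\pi/2).\tag{1}$$

We have $A(x_2)-A(x_1)=\pi^{-1}\int_{S(x_1,x_2)}|F'|^2$. Also $\int_{I_x}\operatorname{Re}F'\,dy=\int_{I_x}\eta_y\,dy=\pi$ for almost every $x$. Expanding $|F'-\nu|^2$ gives
$$A(x)=\nu x+D(x).$$

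**Lemma 5.** For every $\varepsilon>0$,
$$A(x-\varepsilon)-\pi L/\varepsilon\le\underline\xi(x)\le\overline\xi(x)\le A(x+\varepsilon)+\pi L/\varepsilon.$$

*Proof.* By Cauchy–Schwarz, $(\overline\xi-\underline\xi)^2\le\pi LA'$ almost everywhere. For $s\ge x$, the decreasing function $f(s)=\overline\xi(x)-A(s)$ is at most $\overline\xi(s)-\underline\xi(s)$. If $f(x+\varepsilon)>0$, then $f^2\le-\pi Lf'$ on $(x,x+\varepsilon)$. Integrating $(1/f)'\ge1/(\pi L)$ gives $f(x+\varepsilon)\le\pi L/\varepsilon$. The lower bound is symmetric. ∎

**Lemma 6.** Let $x_2-x_1\ge2$. Let $v$ be Lipschitz on $[x_1,x_2]\times\mathbb R$, with $v=0$ on the lower side of $S$ and $v=L$ on the upper side. Then
$$D(x_2-1)-D(x_1+1)\le\frac\nu L\int_{S(x_1,x_2)}(|\nabla v|^2-1)+C(a).$$

*Proof.* The possibly empty rectangle $\{\overline\xi(x_1)<\xi<\underline\xi(x_2),\ 0<\eta<\pi\}$ lies in $F(S(x_1,x_2))$. On each of its vertical segments $v\circ F^{-1}$ changes by $L$. Conformal invariance of the Dirichlet integral gives
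$$\underline\xi(x_2)-\overline\xi(x_1)\le\frac\pi{L^2}\int_{S(x_1,x_2)}|\nabla v|^2.$$
Now apply Lemma 5 with $\varepsilon=1$. ∎

If $\Theta$ is Lipschitz on $[x_1,x_2]$, the choice $v=y-\Theta(x)$ yields
$$D(x_2-1)-D(x_1+1)\le\nu\int_{x_1}^{x_2}\Theta'^2\,dx+C(a).\tag{2}$$

## 3. Proofs of Theorems 1 and 2(a)

Let $B$ be planar Brownian motion with generator $\Delta$. Let $\tau$ be its exit time from $\Omega$, let $p_t$ be the Dirichlet heat kernel, and let $\sigma_R$ be the first time that $|B|\ge R$. For $z\in\Omega$ put
$$\omega_z(R)=\mathbb P_z(\sigma_R<\tau),\qquad W(R)=\|\omega_\cdot(R)\|_-,\qquad M(R)=\sup_{|z|\le R}h(z).$$

The map $e^\zeta\mapsto e^{F(\zeta)}$ sends $\Omega$ onto the upper half-plane. There, the probability of reaching modulus $\rho$ from $w$ before exiting is at most $C|w|/\rho$. By conformal invariance and Lemma 5,
$$\omega_z(R)\le C_\varepsilon\, e^{A(\log|z|+\varepsilon)-A(\log R-\varepsilon)},\qquad M(R)\le Ce^{A(\log R+1)}.\tag{3}$$
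The constants depend only on $a$ and $\varepsilon$.

**Lemma 7.** For all $q,t>0$,
$$N(t)\le C_q\,t^{-1/2}\int_0^1u^{q-1}W(u\sqrt t)\,du.\tag{4}$$
If $0\le f\in L^2(\Omega)$ vanishes outside $\{|z|<R\}$, then
$$\frac1{M(R)}\int fh\le\sqrt\pi\,R\,N(t)\|f\|_++\int f(z)\,\mathbb P_z(\sigma_R\le t,\ \sigma_R<\tau)\,dz.\tag{5}$$

*Proof.* The semigroup property and $p_t\le(4\pi t)^{-1}$ give $p_{2t}(z,z)\le(4\pi t)^{-1}\mathbb P_z(\tau>t/2)^2$. Since $\|e^{t\Delta}f\|_2\le\int|f(z)|\,p_{2t}(z,z)^{1/2}dz$, it follows that
$$N(t)\le(4\pi t)^{-1/2}\|\mathbb P_\cdot(\tau>t/2)\|_-.$$

Let $B^*=\sup_{s<\tau}|B_s|$ and $\sigma=\sigma_{\sqrt t}$. The Burkholder–Davis–Gundy inequality gives $\mathbb E_z(\tau\wedge\sigma)^{q/2}\le C_q\mathbb E_z(B^*\wedge\sqrt t)^q$. Therefore
$$\begin{aligned}\mathbb P_z(\tau>t/2)&\le\mathbb P_z(\sigma<\tau)+\mathbb P_z(\tau\wedge\sigma>t/2)\\&\le C_q\,\mathbb E_z\big(1\wedge B^*/\sqrt t\big)^q\le C_q'\int_0^1u^{q-1}\omega_z(u\sqrt t)\,du.\end{aligned}\tag{6}$$
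Minkowski's inequality gives (4).

For $|z|<R$, optional stopping at $t\wedge\tau\wedge\sigma_R$ gives
$$h(z)\le M(R)\big[\mathbb P_z(t<\tau,\ |B_t|<R)+\mathbb P_z(\sigma_R\le t,\ \sigma_R<\tau)\big].$$
Integrate against $f$. The first probability contributes $\int_{|z|<R}e^{t\Delta}f\le\sqrt\pi R\|e^{t\Delta}f\|_2$, which proves (5). ∎

### Proof of Theorem 1

Let $\delta_*=\liminf D_*(X)/X\in[0,\infty]$, and fix $0<\varepsilon<1$.

*Lower bound for $\Gamma$.* Put $X=\log R-\varepsilon$, $x=\log^+|z|+\varepsilon$ and $k=e^{-3\varepsilon}$. For $X\ge0$ we claim that
$$\omega_z(R)\le C_\varepsilon\exp\big(-\nu(X-x)-kD_*(X)+ke^{2x}/8\big).$$
If $x\le X$, this follows from (3), because
$$D(X)-D(x)\ge k(D(X)-D(x))\ge k(D_*(X)-e^{2x}/8).$$
If $x>X$, the exponent is nonnegative, because $D_*(X)\le e^{2X}/8$.

Since $ke^{2x}=e^{-\varepsilon}\max(1,|z|^2)$, we can take the norm $\|\cdot\|_-$ and obtain
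$$W(R)\le C(a,\varepsilon)\,R^{-\nu}\exp\big(-e^{-3\varepsilon}D_*(\log R-\varepsilon)\big),\qquad R\ge e^\varepsilon.\tag{7}$$
Also, $W$ is bounded by an absolute constant. Thus $W(R)\le C(a)R^{-\nu}$ for all $R>0$. Now (4) with $q>\nu$, together with $N\le1$, gives $N(t)\le C(a)(1+t)^{-\gamma_0}$.

If $0<\delta<\delta_*$, then (7) with small $\varepsilon$ gives $W(R)\le CR^{-\nu-\delta}$. By (4) with $q>\nu+\delta$, we get $N(t)\le Ct^{-\gamma_0-\delta/2}$. Hence $\Gamma\ge\gamma_0+\delta_*/2$.

*Upper bound for $\Gamma$.* Let $\delta_*<\delta<\infty$. There are arbitrarily large $X$, and $x\in[0,X]$, with
$$e^{2x}/8+D(X)-D(x)\le\delta X.\tag{8}$$
Put $r=e^{x+2\varepsilon}$, so that $r=O(\sqrt X)$. Let $f$ be $h\mathbf 1_{\{|z|<r\}}$ normalised in $L^2$. Then $\|f\|_+\le e^{r^2/8}$ and $\int f\le\sqrt\pi\,r$.

To bound $\int fh$ from below, let $Z=S(x+\varepsilon,x+2\varepsilon)\cap\{\pi/4<\eta<3\pi/4\}$. The integral of $|F'|$ over each vertical section of $Z$ is at least $\pi/2$. By Cauchy–Schwarz, a change of variables and Lemma 5,
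$$\Big(\frac{\pi\varepsilon}2\Big)^2\le\int_Ze^{2\xi}\int_Z|F'|^2e^{-2\xi}\le C_\varepsilon e^{-2A(x)}\int_Ze^{2\xi}.$$
On $Z$ we have $\sin^2\eta\ge1/2$, and the Jacobian of $\exp$ is at least $1$. Hence $\int fh=\|h\|_{L^2(|z|<r)}\ge c_\varepsilon e^{A(x)}$.

Apply (5) with $R=e^{X-1}$ and $t=R^{2-\varepsilon}$. By (3) and (8), the left side is at least
$$c\,e^{-\nu X-(D(X)-D(x))}\ge c'R^{-\nu-\delta}.$$
By the Gaussian tail bound, the last term of (5) is $O(re^{-cR^\varepsilon})$, so it can be absorbed. Using (8) again,
$$N(t)\ge cR^{-1-\nu}\exp\big(-(D(X)-D(x))-e^{4\varepsilon}e^{2x}/8\big)\ge c'R^{-1-\nu-e^{4\varepsilon}\delta}.$$
Thus $\Gamma\le(1+\nu+e^{4\varepsilon}\delta)/(2-\varepsilon)$. Let $\varepsilon\downarrow0$ and $\delta\downarrow\delta_*$.

Finally, if $\theta'\to0$, then (2) gives $D(x)=o(e^{2x})$. So $e^{2x}/8-D(x)$ is bounded below, and $D_*=D+O(1)$. ∎

### Proof of Theorem 2(a)

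By hypothesis there is $K$ such that
$$A(x')-A(x)\le K(x'-x+1)\qquad(x'\ge x\ge-1).\tag{9}$$
Put $x=\log\sqrt t\ge0$. From (3), (9) and the boundedness of $W$ we get $W(u\sqrt t)\le Cu^{-K}e^{-A(x)}$ for $0<u\le1$. Then (4) with $q>K$ gives $N(t)\le Ct^{-1/2}e^{-A(x)}$, which is the upper bound.

For the lower bound, use (5) with $f=\mathbf 1_{\Omega\cap\{|z|<1\}}$ and $R=k\sqrt t$, where $k\ge2$. The left side is at least $ck^{-K}e^{-A(x)}$. By the strong Markov property at $\sigma_{\sqrt t}$, the probability in (5) is at most
$$Ce^{-ck^2}\omega_z(\sqrt t)\le C'e^{-ck^2}e^{-A(x)}.$$
Fixing $k$ large gives $N(t)\ge ct^{-1/2}e^{-A(x)}$. ∎

## 4. Proof of Theorem 2(b)

Assume $(R_\beta)$ and put $\mu=\nu(1+\beta^2)$. In this section the subscript $x$ denotes rescaling:
$$\Theta_x(s)=\Theta(x+s)-\Theta(x),\qquad \lambda_x=e^{x+i\Theta(x)},\qquad\Omega_x=\lambda_x^{-1}\Omega.$$
Let $S_x$ be the strip with profile $\Theta_x$. Its normalised conformal map, area function and harmonic function are
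$$F_x(\zeta)=F(\zeta+x+i\Theta(x))-A(x),\quad A_x(s)=A(x+s)-A(x),\quad h_x(z)=e^{-A(x)}h(\lambda_xz).$$
The subscript $\infty$ refers to the profile $\beta s$. For this profile,
$$F_\infty(\zeta)=\nu(1-i\beta)\zeta-\pi\beta/2,\qquad h_\infty(e^{1+i\beta}z)=e^\mu h_\infty(z).$$

**Lemma 8.** As $x\to\infty$, $A_x(s)\to\mu s$ locally uniformly, and $\|h_x-h_\infty\|_-\to0$.

*Proof.* Write $\zeta=s+iy$ and fix $n\ge1$. For large $x$ we have $|\Theta_x(s)-\beta s|\le L/4$ on $|s|\le n+1$. Lemma 6 with $v=\min\{L,\,2(y-\beta s-L/4)_+\}$ then gives
$$\int_{S_x(-n,n)}|F_x'|^2\le C_n.\tag{10}$$

The harmonic function $\operatorname{Im}F_x-\nu(y-\beta s)$ is bounded by $2\pi$ on $S_x(-n,n)$, and it tends to $0$ uniformly on the upper and lower sides. This region lies in the fixed strip $|y-\beta s|<2L$. So the harmonic measure of its two ends, seen from a fixed compact set, tends to $0$ as $n\to\infty$, uniformly for such $x$. Hence $\operatorname{Im}F_x\to\operatorname{Im}F_\infty$ locally uniformly in $S_\infty$. It follows that $F_x-c_x\to F_\infty$ locally uniformly, for some real constants $c_x$.

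Let $\chi_x=\operatorname{Re}F_x-\beta(\operatorname{Im}F_x-\pi/2)$. Then $\chi_x-c_x\to\mu s$ and $\partial_y\chi_x\to0$ locally uniformly. Applying (10) and Cauchy–Schwarz near the boundary gives $\int_{S_x(-n,n)}|\partial_y\chi_x|\to0$. Thus the maximum of $|\chi_x-c_x-\mu s|$ over the section above $s$ tends to $0$ in $L^1(-n,n)$.

By (1), $A_x(s)-c_x\to\mu s$ in $L^1_{\rm loc}$. These functions are monotone, so the convergence is locally uniform. Taking $s=0$ gives $c_x\to0$.

This proves the first claim, and hence (9). It also gives $h_x\to h_\infty$ almost everywhere. By (3) and (9), $h_x(z)\le C(1+|z|)^K$ for $x\ge0$, so dominated convergence finishes the proof. ∎

In particular $D(x)/x\to\mu-\nu=\nu\beta^2$. Since $h$ has polynomial growth, optional stopping gives $\int p_t(z,z')h(z')\,dz'=h(z)$. The same holds for $h_\infty$ in $\Omega_\infty$.

**Step 1: rescaling.** Let $\mathcal H=L^2(\mathbb C,e^{|z|^2/4}dz)$. For $\|f\|_+\le1$, put $u(t)=e^{t\Delta}f$, $m=\int fh$, and
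$$U_x(z)=e^{2x+A(x)}\,u(e^{2x}-1,\lambda_xz).$$
Define $\ell_x(U)=\int Uh_x$. Then $\ell_x(U_x)=m$ for all $x\ge0$. By Lemma 8, $\ell_x\to\ell_\infty$ in $\mathcal H^*$.

By scaling, $U_{x+1}=\mathcal K_xU_x$, where $\mathcal K_x$ has kernel
$$e^{2+A_x(1)}\,p^{\Omega_x}_T\big(e^{1+i\Theta_x(1)}z,\,z'\big),\qquad T=e^2-1,$$
with respect to Lebesgue measure. The same formula defines $\mathcal K_\infty$.

**Step 2: $\mathcal K_x\to\mathcal K_\infty$ in the Hilbert–Schmidt norm of $\mathcal H$.** For $\lambda>1$ and $\rho,\rho'\ge0$,
$$\frac{(\lambda\rho-\rho')^2}{2(\lambda^2-1)}-\frac{\rho^2-\rho'^2}4\ge\frac{\lambda-1}{4(\lambda+1)}(\rho^2+\rho'^2).$$
Dominate the kernels by the free heat kernel and take $\lambda=e$. This shows that the squared kernels, multiplied by $e^{(|z|^2-|z'|^2)/4}$, have a common integrable majorant. Taking $\lambda=e^x$ shows likewise that $\|U_x\|_+\le C$ for $1\le x\le2$.

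It remains to show that $p_T^{\Omega_x}(z_x,z')\to p_T^{\Omega_\infty}(z,z')$ when $z_x\to z$ and $z,z'\notin\partial\Omega_\infty$. This is clear if either point lies outside $\overline{\Omega_\infty}$.

Otherwise, let $b$ be a Brownian bridge from $z$ to $z'$ of duration $T$. Then $b_x(t)=b(t)+(1-t/T)(z_x-z)$ is a bridge from $z_x$ to $z'$. Almost surely $b$ avoids $0$. Let $Y=\arg b-\beta\log|b|$, using the continuous branch that starts in $(0,L)$.

Almost surely $Y$ either stays in $(0,L)$ or leaves $[0,L]$. Indeed, for unconditioned Brownian motion $Y$ is a time-changed linear Brownian motion, which crosses a level immediately after first hitting it. The bridge law is absolutely continuous with respect to the unconditioned law on each $[0,T']$ with $T'<T$. Moreover, a first exit cannot occur at time $T$, since $z'\in\Omega_\infty$.

Now $\arg b_x-\Theta_x(\log|b_x|)\to Y$ uniformly. So the probability that $b_x$ stays in $\Omega_x$ tends to the probability that $b$ stays in $\Omega_\infty$. Multiplying by the free kernel proves the claim.

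**Step 3: the limit operator.** We use Jentzsch's theorem [14, Theorem V.6.6]. For a compact integral operator on an $L^2$ space with almost everywhere positive kernel, the spectral radius is a positive eigenvalue. Its eigenspace is spanned by a positive function, and all other eigenvalues have smaller modulus.

The kernel of $\mathcal K_\infty$ is positive on $\Omega_\infty\times\Omega_\infty$ and zero elsewhere, so the theorem applies. The invariance and homogeneity of $h_\infty$ give $\ell_\infty\circ\mathcal K_\infty=\ell_\infty$. Hence the leading eigenvalue is $1$. Let $\Psi$ be its eigenfunction, normalised by $\ell_\infty(\Psi)=1$.

Put $Q_xU=\mathcal K_xU-\ell_x(U)\Psi$. Then $Q_\infty$ is compact, $Q_\infty\Psi=0$ and $\ell_\infty\circ Q_\infty=0$. If $Q_\infty U=cU$ with $|c|\ge1$, then $\ell_\infty(U)=0$ and $\mathcal K_\infty U=cU$, which forces $U=0$. So $Q_\infty$ has spectral radius less than $1$, and it is a strict contraction in an equivalent norm.

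**Step 4: convergence.** Since $\ell_x(U_x)=m$, the function $V_x=U_x-m\Psi$ satisfies
$$V_{x+1}=Q_xV_x+mQ_x\Psi.$$
Here $Q_x\to Q_\infty$ in norm, $Q_x\Psi\to0$ and $|m|\le\|h\|_-$. The $Q_x$ are uniformly bounded, and $V_x$ is bounded for $1\le x\le2$. Iterating gives
$$\sup_{\|f\|_+\le1}\Big\|U_x-\Big(\int fh\Big)\Psi\Big\|_+\to0\qquad(x\to\infty).$$

For $t=e^{2x}-1$ we have $\|u(t)\|_2=e^{-x-A(x)}\|U_x\|_2$. Therefore $N(t)\sim\|\Psi\|_2\|h\|_-e^{-x-A(x)}$. By Lemma 8 we may replace $x$ by $\log\sqrt t$. This proves (b) with $\kappa=\|\Psi\|_2$.

If $\beta=0$, then $h_\infty=r^\nu\sin\nu\varphi$, and $t^{-1-\nu}h_\infty e^{-r^2/4t}$ solves the Dirichlet heat equation in $\Omega_\infty$. Hence $\Psi=h_\infty e^{-r^2/4}/(4^\nu L\,\nu!)$, and $\|\Psi\|_2^2=(2^{3\nu+1}L\,\nu!)^{-1}$. ∎

## 5. Proof of Theorem 3

Put $g=y-\eta/\nu$ on $\overline S$. Then $g\le y$, and $g=\Theta(x)$ at both ends of $I_x$. Also
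$$D(x_2)-D(x_1)=\frac\nu L\int_{S(x_1,x_2)}|\nabla g|^2.\tag{11}$$
The reflection $y\mapsto L-y$ replaces $\Theta$ by $-\Theta$ and $g$ by $-g(x,L-y)$. It leaves $D$ unchanged.

**Lemma 9.** Let $\psi$ and $d$ be Lipschitz on $[0,\infty)$. Suppose that $\psi\le\Theta\le\psi+d$ and $d\le L/2$ on $[x_0,\infty)$, where $x_0\ge0$. Then, with $C$ independent of $X\ge x_0$,
$$[\psi]_X^2\le C\Big(1+D(X)+\int_{x_0}^Xd\Big),\qquad D(X)\le C\Big(1+[\psi]_X^2+\int_{x_0}^Xd\Big).$$

*Proof.* A bounded change of $X$ changes $[\psi]_X^2$ and $\int_{x_0}^X d$ by bounded amounts. We use this without further comment.

*First inequality.* Extend $\eta$ by zero below $S$, so that $g=y$ there. The extension is continuous. It is also locally $H^1$, as one sees by approximating with $(\eta-\varepsilon)_+$.

Consider $G(x,s)=g(x,\psi(x)+Ls)$ on $(x_0,X)\times(0,1)$. Its trace at $s=0$ is $\psi$. By (11), its Dirichlet integral is at most $C(D(X)+\int_{x_0}^X d)$. Gagliardo's trace inequality states that, for intervals $J$ of length $2$,
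$$\iint_{J\times J}\frac{|\psi(x)-\psi(x')|^2}{|x-x'|^2}\,dx\,dx'\le C\int_{J\times(0,1)}|\nabla G|^2.$$
Sum this over the intervals $J=(n,n+2)\subset(x_0,X)$, $n\in\mathbb Z$.

*Second inequality.* Let $E(x,s)=s^{-1}\int_0^s\psi(x+u)\,du$, which is Lipschitz with $E(x,0)=\psi(x)$. Put $q(x,s)=|\psi(x+s)-\psi(x)|/s$. Then
$$|\partial_xE|=q,\qquad|\partial_sE|\le q+\frac1s\int_0^sq(x,u)\,du.$$
Hardy's inequality gives $\int_0^X\!\int_0^1|\nabla E|^2\le C[\psi]_X^2$.

For $s=(y-\psi(x))/L\in[0,1]$, put $\tilde g=E(x,\min(s,1-s))$ and $v_0=y-\tilde g$. Extend $v_0$ by $0$ for $s<0$ and by $L$ for $s>1$. Then $v_0$ is Lipschitz, say with constant $\Lambda$. Since $\partial_y\tilde g$ integrates to zero on each vertical section,
$$\int_{x_0<x<X}|\nabla v_0|^2=L(X-x_0)+\int_{x_0<x<X,\ 0<s<1}|\nabla\tilde g|^2\le L(X-x_0)+C[\psi]_X^2.$$

Now set
$$v=\min\{(v_0)_+,\ 2\Lambda(y-\psi-d)_+\}.$$
This function is Lipschitz. It equals $0$ on the lower side of $S$ and $L$ on the upper side, and it agrees with $(v_0)_+$ outside $\{\psi<y<\psi+2d\}$. Hence
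$$\int_{S(x_0,X)}(|\nabla v|^2-1)\le C[\psi]_X^2+C\int_{x_0}^Xd,$$
and Lemma 6 applies. ∎

Taking $\psi=\Theta$ and $d=0$ proves the last statement of Theorem 3. Taking $\psi=\Theta^-$ and $d=\Theta^+-\Theta^-$ proves (iii)⇒(ii), since an integrable Lipschitz function tends to zero.

**Lemma 10.** If $D(\infty)<\infty$, then $(R_0)$ holds.

*Proof.* Let $0<\varepsilon<L/5$. For large $x$,
$$\int_{S(x,x+1)}|\nabla g|^2<\min(\varepsilon^3,\varepsilon^2/L).$$
So there is $x'\in[x,x+1]$ with $\int_{I_{x'}}|\partial_yg|\,dy\le\varepsilon$, and then $|g-\Theta(x')|\le\varepsilon$ on $I_{x'}$. For $2\varepsilon<y-\Theta(x')<3\varepsilon$ we therefore have $\varepsilon<\eta(x',y)/\nu<4\varepsilon$.

Suppose that $\Theta(x'')\ge\Theta(x')+3\varepsilon$ for some $x''\in[x,x+1]$. For each $y$ as above, the horizontal segment from $(x',y)$ to $(x'',y)$ meets $\partial S$. At the first such point $\eta/\nu\in\{0,L\}$. Thus $\int|\partial_xg|^2\,dx\ge\varepsilon^2$ along the part of the segment before that point. Integrating in $y$ gives energy at least $\varepsilon^3$, a contradiction.

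By reflection, $\Theta(x'')\le\Theta(x')-3\varepsilon$ is also impossible. So the oscillation of $\Theta$ on $[x,x+1]$ is at most $6\varepsilon$. ∎

**Lemma 11.** If $D(\infty)<\infty$, then $\Theta^\pm$ are finite and $\int_0^\infty(\Theta^+-\Theta^-)\,dx<\infty$.

*Proof.* Let $\varepsilon=L/10$. By Lemma 10, for all large $x$,
$$|\Theta(x')-\Theta(x)|\le\varepsilon+\tfrac12|x'-x|\qquad\text{for all }x'\ge0.\tag{12}$$
Hence $\Theta^\pm$ are finite, and they are within $\varepsilon$ of $\Theta$ for large $x$.

Put $H=|\nabla g|\mathbf 1_{S(0,\infty)}\in L^2(\mathbb R^2)$, and let $\mathcal MH$ be its Hardy–Littlewood maximal function. We claim that there is an absolute constant $c>0$ such that
$$\mathcal MH(\zeta)\ge c\quad\text{if }\zeta=x+iy,\ x\text{ is large, and }\Theta(x)<y<\Theta^+(x).\tag{13}$$
Since $\mathcal MH\in L^2$, this gives $\int_0^\infty(\Theta^+-\Theta)<\infty$. Reflection gives the same for $\Theta-\Theta^-$, so it suffices to prove (13).

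The cone $\{y'-y\ge|x'-x|\}$ meets the graph of $\Theta|_{[0,\infty)}$ in a nonempty set, which is compact by (12). Let $p$ be a lowest point of this set, at height $y+\rho$. By (12), $0<\rho\le2\varepsilon$, and the disc $\mathcal D$ with centre $\zeta$ and radius $2\rho$ misses the upper side of $S$. By the choice of $p$, the open triangle
$$\mathcal T=\{|x'-x|<y'-y<\rho\}$$
lies in $S$. The point $p$ is on its top side.

Let $Z=\{\zeta'\in\mathcal T:\rho/4<|\zeta'-p|<\rho/2\}$. Its area is at least $c\rho^2$. Let $g_Z$ be the mean of $g$ over $Z$.

For $\zeta'\in Z$, the circle about $p$ through $\zeta'$ lies in $\mathcal D$. It meets the lower side of $S$, which is an unbounded connected set through $p$. Follow this circle from $\zeta'$ to the first point of $\partial S$. There $g$ equals the ordinate, which is at least $y+\rho/2$. So $g(\zeta')$ is at least $y+\rho/2$ minus the integral of $H$ over the circle. Averaging over $Z$ gives
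$$g_Z\ge y+\frac\rho2-\frac C\rho\int_{\mathcal D}H\ge y+\frac\rho2-C'\rho\,\mathcal MH(\zeta).$$

On the other hand, the segments from $\zeta$ to points of $Z$ lie in $\mathcal T\cup\{\zeta\}$. Integrating along them, and then summing over dyadic annuli about $\zeta$, gives
$$g_Z-g(\zeta)\le C\int_{\mathcal T}\frac{H(\zeta')}{|\zeta'-\zeta|}\,d\zeta'\le C'\rho\,\mathcal MH(\zeta).$$
Since $g(\zeta)\le y$, these two estimates prove (13). ∎

Lemma 11 and the first inequality of Lemma 9, with $\psi=\Theta^-$ and $d=\Theta^+-\Theta^-$, prove (ii)⇒(iii).

It remains to identify the limit. If $D(\infty)<\infty$, then Lemma 10 and Theorem 2(b) give
$$t^{\gamma_0}N(t)\to\kappa(a,0)\|h\|_-e^{-D(\infty)}\in(0,\infty).$$
Suppose instead that $D(\infty)=\infty$. For $0\le x_1\le X$ we have
$$D_*(X)\ge\min\{e^{2x_1}/8,\ D(X)-D(x_1)\},\tag{14}$$
so $D_*(X)\to\infty$. By (7), the bounded function $R^\nu W(R)$ tends to $0$ as $R\to\infty$. Dominated convergence in (4), with $q>\nu$, gives $t^{\gamma_0}N(t)\to0$. ∎

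## 6. Proof of Corollary 4, and examples

**Part (a).** For finite $\beta$, apply Theorem 2(b). For infinite $\beta$ we may assume, by reflection, that $\beta=+\infty$.

Suppose that $\Theta'\ge b>0$ on $[x_1,x_2]$. For $\Theta(x_1)+L<y<\Theta(x_2)$, the horizontal section of $S(x_1,x_2)$ at height $y$ has length at most $L/b$ and joins the two sides of $S$. On it, $\int|\partial_x\eta|^2dx\ge\pi^2b/L$. Integrating in $y$ gives
$$D(x_2)-D(x_1)\ge\nu b^2(x_2-x_1)-\pi b.\tag{15}$$
If $\Theta'\to\infty$, then (15) and (14) with $x_1=X/2$ give $D_*(X)/X\to\infty$. Hence $\Gamma=\infty$.

**Part (b).** By Theorem 2(b), it suffices to show that $D(X)-\nu\int_0^X\Theta'^2$ converges.

The function $\phi=g-\Theta(x)$ vanishes on both sides of $S$, satisfies $|\phi|\le L$, and is $H^1$ on bounded parts of $S$. For $x>x_0$, with $x_0$ large, it solves $-\Delta\phi=\Theta''$. Let $j(x)$ be the piecewise linear cutoff that equals $1$ on $[x_0+1,X]$ and $0$ outside $[x_0,X+1]$. Testing the equation with $j^2\phi$ gives
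$$\int_S|\nabla(j\phi)|^2=\int_Sj^2\Theta''\phi+\int_Sj'^2\phi^2\le C\|j\phi\|_2+C.$$
The vertical Poincaré inequality $\nu\|j\phi\|_2\le\|\nabla(j\phi)\|_2$ makes this bound uniform in $X$. So $\phi\in H^1(S(x_1,\infty))$, where $x_1=x_0+1$.

Therefore $k(x)=\int_{I_x}\phi\,dy$ belongs to $H^1(x_1,\infty)$ and tends to zero. By (11) and an integration by parts,
$$\frac L\nu\big(D(X)-D(x_1)\big)=L\int_{x_1}^X\Theta'^2+2\,\Theta'k\Big|_{x_1}^X-2\int_{x_1}^X\Theta''k+\int_{S(x_1,X)}|\nabla\phi|^2.$$
The last three terms converge as $X\to\infty$.

**Part (c).** Here $\theta'\to0$ and $\Theta$ is Lipschitz on $[0,\infty)$. Combine the last statements of Theorems 1 and 3. ∎

**Example 1.** Let $\theta\in C^1$ equal $b(\log r)^\sigma$ for large $r$, where $b\ne0$ and $\sigma>0$. Corollary 4 gives the following, with $c>0$.

| Range | Behaviour of $N(t)$ |
|---|---|
| $\sigma<\frac12$ | $\sim c\,t^{-\gamma_0}$ |
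| $\sigma=\frac12$ | $\sim c\,t^{-\gamma_0}(\log t)^{-b^2/(8a)}$ |
| $\frac12<\sigma\le1$ | $\sim c\,t^{-\gamma_0}\exp\big(-\frac{b^2\sigma^2}{2a(2\sigma-1)}(\log\sqrt t)^{2\sigma-1}\big)$ |
| $\sigma>1$ | decays faster than every power |

**Example 2.** Let $\theta(r)=\sin r/(\log r)^p$ for large $r$, where $p>0$. Then $r\theta'$ is unbounded, but $(R_0)$ holds, so $\Gamma=\gamma_0$. The limit of $t^{\gamma_0}N(t)$ is positive exactly when $p>1$. For $p>1$, apply Lemma 9 with $\psi=-x^{-p}$ and $d=2x^{-p}$ for large $x$. For $p\le1$ we have $\Theta^+-\Theta^-\ge x^{-p}$ for large $x$, so (iii) fails.

**Example 3.** The term $e^{2x}/8$ in $D_*$ is the cost of placing the initial datum at radius $e^x$, and in general $D_*$ cannot be replaced by $D$. Let $x_1=1$ and $x_{n+1}=e^{3x_n}$. Let $\Theta$ have slope $x_{n+1}$ on $[x_n,x_n+1]$ and slope $0$ elsewhere.

By (15), $D(x)/x\to\infty$. So, by (3) and (6), the exit time from every fixed point has finite moments of all orders, and the Hardy number is infinite. However, (2) gives
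$$D_*(x_{n+1}-1)\le e^{2x_n+4}/8+C=o(x_{n+1}),$$
and hence $\Gamma=\gamma_0$. In Example 1 with $\sigma>1$ the Hardy number is infinite for the same reason, but there $\Gamma=\infty$.
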